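\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ls}{\mathfrak s}
\newcommand{\lt}{\mathfrak t}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The splitting formula for spaces of irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

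\begin{abstract}
For a compact connected Lie group $K$ with complexification $G$, we
split the rational cohomology of the space of conjugacy classes of
irreducible $k$-tuples in $G$, or in its Lie algebra, into summands
indexed by the Levi subgroups of $K$. This determines all Betti
numbers of the moduli spaces of irreducible complex representations of
free groups and of free algebras. We also show that, for a free group,
the terms of Lawson's spectral sequence in unitary deformation
$K$-theory are rationally the intersection cohomology groups of the
general linear character varieties.
\end{abstract}

\section{Introduction}

Deformation $K$-theory comes from Carlsson's attempt to build the
algebraic $K$-theory of a field out of representations of its Galois
group \cite{carlsson}. Free groups, which model the function fields of
curves, are the basic nonabelian case. Lawson \cite{lawson,lawson2}
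filtered the unitary theory so that its layers are governed by the
spaces of \emph{irreducible} representations. He observed that for a
free group the homology of these spaces is complicated, although almost
all of it cancels in the end. He also pointed out that his description
of the layers does not carry over to $\GL(n)$. In this paper we
determine the rational cohomology of the spaces of irreducible
representations in both settings, and find how the two are related.

Fix $k\ge2$. Let $X_n=\GL_n(\C)^k\git\GL_n(\C)$ be the character
variety of the free group on $k$ generators. Let $M_n\subset X_n$ be
the open set of irreducible representations, and $U_n\subset M_n$ the
set of unitary ones. With $d=(k-1)n^2+1$, the space $M_n$ is a smooth
variety of dimension $d$, and $U_n$ is an orientable $d$-manifold whose
one-point compactification is Lawson's space $\mathrm{QIrr}(n)$. There
is also an \emph{additive case}, in which invertible matrices are
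replaced by arbitrary ones and unitary matrices by skew-Hermitian ones.
There $M_n$ is Artin's moduli space of simple modules over a free
algebra \cite{artin}.

The variety $X_n$ retracts onto its unitary part \cite{fl}, and in the
additive case it is contractible. Neither fact determines the
cohomology of $M_n$, because the retraction destroys irreducibility.
The points of $M_n$ and $X_n$ over finite fields were counted by
Reineke and Mozgovoy \cite{reineke,mr}, and in the additive case
Franzen and Reineke found the rational Chow groups of $M_n$ \cite{fr}.
The Betti numbers are not determined by these results (see
Example~\ref{ex:matrices}). To our knowledge they were available only
for $n\le2$, as in \cite{gw}, and in low degrees, as in \cite{glr}.

Cohomology has rational coefficients throughout. For a space $A$, put
$[A]=\sum_i(-y)^i\dim H^i_c(A)$. Let $\Exp$ be the plethystic
exponential, which takes sums to products and $y^ax^n$ to
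$(1-y^ax^n)^{-1}$, and let $\Log$ be its inverse. Let $\Theta$ be the
operator that multiplies the coefficient of $x^n$ by $(-y)^{(k-1)n^2}$.
In the group case and the additive case respectively, set
\[
F=\sum_{n\ge0}x^n\prod_{i=1}^n\frac{(1-y^{2i-1})^k}{1-y^{2i}},
\qquad
F=\sum_{n\ge0}x^n\frac{(-y)^{kn^2}}{\prod_{i=1}^n(1-y^{2i})}.
\]

\begin{thm}\label{thm:betti}
In both cases,
\begin{align}
\sum_{n\ge1}y^{1-n}[U_n]\,x^n&=(1-y^2)\Log F,\label{eq:U}\\
\sum_{n\ge1}y^{1-n}[M_n]\,x^n&=(1-y^2)\Log\Theta\Exp(-y\Log F),\label{eq:M}\\
1+\sum_{n\ge1}y^{1-n}[X_n]\,x^n&=\Exp\Big(\sum_{n\ge1}y^{1-n}[M_n]\,x^n\Big).\label{eq:X}
\end{align}
\end{thm}

Formula \eqref{eq:U} follows quickly from a theorem of Atiyah and
Bredon. The other two come from a splitting that holds for all
reductive groups, which we now describe.

Let $K$ be a compact connected Lie group with Lie algebra $\kk$ and
complexification $G$. Let $K$ act on $Y=K^a\times E$, by conjugation
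on $K^a$ and through a real representation on $E$. We assume that
\[
\kk^a\oplus E\cong\kk\oplus V
\]
for some representation $V$. The kernel of the action is then central;
let $c$ be its dimension. Put $X=(G^a\times E_\C)\git G$, and let
$X^\st\subset X$ be the set of closed orbits whose stabilizers have
dimension $c$.

The main examples are $Y=K^k$ and $Y=\kk^k$, with $V=\kk^{k-1}$. There
$X^\st$ parametrizes the tuples that lie in no proper parabolic
subgroup or subalgebra \cite{richardson}. The representation spaces of
symmetric quivers with a loop at each vertex are further examples.

For a subtorus $S\subset K$ with Lie algebra $\ls$, write $L$ for its
centralizer and put $W_S=N_K(S)/L$. Let $Y_S$ be the set of $y\in Y$
such that $S$ is a maximal torus of the stabilizer $K_y$. Let
$V^\st_S$ be the set of vectors in $V$ whose stabilizer in $S$ has
dimension $c$. When $Y=K^k$, the set $Y_S$ is empty unless $S$ is the
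connected center of $L$, and then it consists of the irreducible tuples
in $L$.

\begin{thm}\label{thm:split}
There are isomorphisms of graded vector spaces
\begin{align*}
H^*_c(X^\st)&\cong\bigoplus_S\Big(H^*_c(Y_S/L)\otimes H^*_c(\ls)\otimes
H^*_c(V_S^\st/S)\Big)^{W_S},\\
H^*_c(X)&\cong\bigoplus_S\Big(H^*_c(Y_S/L)\otimes H^*_c(\ls)\otimes
H^*_c(V/S)\Big)^{W_S},
\end{align*}
where $S$ runs over the finitely many conjugacy classes of subtori with
$Y_S\ne\emptyset$.
\end{thm}

Corollary~\ref{cor:weyl} turns the first isomorphism into a finite sum
over the Weyl group. The summand with $\dim S=c$ comes from the real
locus $Y^\st/K=(Y/K)\cap X^\st$, and it has the following meaning.

\begin{thm}\label{thm:ih}
If $Y^\st\ne\emptyset$, then the composite of restriction maps
\[
IH^*(X)\to H^*(X^\st)\to H^*(Y^\st/K)
\]
is an isomorphism. In particular
$\widetilde H_i(\mathrm{QIrr}(n))\cong IH^{d-i}(X_n)$.
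\end{thm}

The intersection cohomology of such quotients is the subject of
Donaldson--Thomas theory \cite{meinhardt,bu}, so its dimensions can be
obtained by other means. What is new in Theorem~\ref{thm:ih} is the
identification with the cohomology of the real locus.

To prove Theorem~\ref{thm:split} we write $X$ as the orbit space of the
set $Z$ of covectors on $Y$ that annihilate the orbits. In the
equivariant stable category, $Z$ is equivalent to a Thom space over
$\{(y,\xi)\mid\xi\in\kk_y\}$, and there the splitting is easy to see.
The equivalence is a real form of the Fourier transform used in
\cite{cbvdb}. The model for the splitting is Atiyah's decomposition of
the equivariant $K$-theory of $Z$ when $K$ is a torus \cite{atiyah},
which was carried over to cohomology in \cite{dpv}.

Section~\ref{sec:prelim} collects facts on orbit spaces, and
Section~\ref{sec:linear} treats linear actions of tori. The stable
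equivalence is constructed in Section~\ref{sec:identify}.
Theorems~\ref{thm:split}, \ref{thm:ih} and~\ref{thm:betti} are proved
in Sections~\ref{sec:split}, \ref{sec:ih} and~\ref{sec:betti}
respectively.

The results are rational, and they do not decide the conjectured
comparison between deformation $K$-theory and the $K$-theory of fields.
Closed surface groups are also out of reach of the method, because
their representation spaces are singular before one takes the quotient.

\section{Preliminaries on orbit spaces}\label{sec:prelim}

A $K$-space will mean a locally compact semialgebraic $K$-set $A$. Its
one-point compactification $A^+$ is a finite $K$-CW complex, and a
given closed $K$-subspace may be taken to be a subcomplex \cite{ps}. In
this section $c\ge0$ is any integer.

\begin{defin}
Let $A^\st$ be the open set of $x\in A$ with $\rank K_x\le c$. The
symbol $h^*(A)$ denotes either $H^*_c(A/K)$ or $H^*_c(A^\st/K)$.
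\end{defin}

Both theories are contravariant for proper $K$-maps, since such maps
can only enlarge stabilizers. They are covariant for open embeddings,
and they have a long exact sequence for a closed subspace and its
complement. If a central torus of dimension $c$ acts trivially, then
$A^\st$ is the set where $\dim K_x=c$, as in the introduction.

\begin{lem}\label{lem:stable}
The groups $h^*(A)$ depend only on the image of $A^+$ in the genuine
$K$-equivariant stable homotopy category.
\end{lem}

\begin{proof}
We use three facts from \cite{lmm} and \cite[V.9]{lms}. Bredon
cohomology with coefficients in a Mackey functor is represented by a
genuine $K$-spectrum. The structure maps of a Mackey functor are
generated by conjugations, restrictions and transfers. Finally, the
constant system $\Q$ is a Mackey functor whose transfer for
$H\subset H'$ is multiplication by $\chi(H'/H)$.

The reduced Bredon cohomology of $A^+$ with constant coefficients is
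$H^*_c(A/K)$. If $\rank H<\rank H'$, then $\chi(H'/H)=0$. So the
subsystem with value $\Q$ on subgroups of rank at most $c$, and $0$ on
the others, is a Mackey functor as well. Its Bredon cochains are the
cochains of $A^+/K$ relative to the complement of $A^\st/K$.
\end{proof}

For a compact Lie group $H$, let $\T(H)$ be the space of its maximal
tori. It is the quotient of a flag manifold by the Weyl group, and so
it is (rationally) acyclic.

\begin{lem}\label{lem:acyclic}
Let $J\subset H$ be a closed subgroup and let $m\le\rank J$. Put
$P=\{S\in\T(H)\mid\dim(S\cap J)\ge m\}$. Then $P$ and $P/J$ are
acyclic.
\end{lem}

\begin{proof}
Suppose first that $J$ is a torus. Then $P$ is a finite nonempty union
of fixed sets $\T(H)^{J'}=\T(Z_H(J'))$ of subtori $J'\subset J$. These
are acyclic, and their intersections are again fixed sets of subtori.
So $P$ is acyclic by the Mayer--Vietoris sequence.

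In general, consider the compact space of pairs
$(S,S')\in\T(H)\times\T(J)$ with $\dim(S\cap S')\ge m$. It projects to
$\T(J)$ and to $P$. By the first case, applied to $S'\subset H$ and to
$(S\cap J)^0\subset J$, both projections have acyclic fibers. The
Vietoris--Begle theorem shows that $P$ is acyclic. The orbit space of
a rationally acyclic finite $J$-CW complex is rationally acyclic
\cite{oliver}, which gives the statement for $P/J$.
\end{proof}

\begin{cor}\label{cor:tori}
Let $p:A'\to A$ be a proper $K$-map. Suppose that each fiber
$p^{-1}(x)$ is isomorphic, as a $K_x$-space, to $\T(H)$ for some compact
Lie group $H\supset K_x$. Then $p^*:h^*(A)\to h^*(A')$ is an
isomorphism.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:acyclic} with $J=K_x$. Taking $m=0$ shows that
$A'/K\to A/K$ has acyclic fibers. Taking $m=c+1$ shows the same for
$(A'\setminus A'^\st)/K\to(A\setminus A^\st)/K$. Both maps therefore
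induce isomorphisms on $H^*_c$, and the five lemma finishes the proof.
\end{proof}

\section{Linear actions of tori}\label{sec:linear}

If a compact abelian Lie group $S$ acts on $A$, let $A^{(j)}$ be the
union of the orbits of dimension $j$. The connecting homomorphisms make
the graded groups
\[
C^j_S(A)=H_c^{*+j}(A^{(j)}/S)
\]
into a complex. It is the first page of a spectral sequence converging
to $H^*_c(A/S)$. The next lemma follows the deletion--contraction
method of Hughes and Swartz \cite{hs}; compare also \cite{dpv}.

\begin{lem}\label{lem:linear}
Let $V$ be a real representation of a torus $S$, and let $\rho$ be the
largest dimension of an orbit. Then each $C^j_S(V)$ is concentrated in
degrees congruent to $\dim V$ modulo $2$, and the sequence
\[
0\to C^0_S(V)\to\cdots\to C^\rho_S(V)\to H_c^{*+\rho}(V/S)\to0
\]
is exact.
\end{lem}

\begin{proof}
By the spectral sequence, exactness amounts to saying that
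$C_S^\bullet(V)$ has cohomology only in position $\rho$. We induct on
$\dim V$, the case of a trivial action being clear. Write
$V=V'\oplus\C_\alpha$ with $\alpha$ a nontrivial character, and put
$S'=\ker\alpha$. The inductive hypothesis also applies to $S'$, since
$C^\bullet_{S'}$ is a summand of the complex for its identity
component.

We have $(V'\times\C_\alpha^\times)/S=V'/S'\times\R_{>0}$, and
$S$-orbits of dimension $j$ correspond to $S'$-orbits of dimension
$j-1$. The long exact sequences for $V'\subset V$ give the parity
statement, and by parity they break up into a short exact sequence of
complexes
\[
0\to C^{\bullet-1}_{S'}(V')\to C^\bullet_S(V)\to C^\bullet_S(V')\to0.
\]
If $\alpha$ lies in the rational span of the weights of $V'$, the outer
complexes have cohomology only in position $\rho$, and we are done.

Otherwise they have cohomology only in positions $\rho$ and $\rho-1$,
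so the spectral sequence for $V$ has no further differentials. In this
case some circle in $S$ fixes $V'$ and rotates $\C_\alpha$. Hence
$V/S=V'/S\times[0,\infty)$ and $H^*_c(V/S)=0$, so $C^\bullet_S(V)$ is
acyclic.
\end{proof}

\section{Identification of the Kempf--Ness set}\label{sec:identify}

We return to the notation of Theorem~\ref{thm:split}. Choose invariant
inner products. Left translation gives an equivariant framing
$T^*Y\cong Y\times(\kk\oplus V)$. For $\xi\in\kk$, let $\xi_Y$ be the
associated vector field. Define $\mu:T^*Y\to\kk^*$ by
$\langle\mu(y,\eta),\xi\rangle=\langle\eta,\xi_Y(y)\rangle$, and put
\[
Z=\mu^{-1}(0),\qquad I=\{(y,\xi)\in Y\times\kk\mid\xi_Y(y)=0\}.
\]

\begin{prop}\label{prop:kn}
There is a homeomorphism $Z/K\to X$. The image of $z\in Z$ is a closed
orbit with stabilizer $(K_z)_\C$. In particular $Z^\st/K$ corresponds
to $X^\st$.
\end{prop}

\begin{proof}
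We use the Kempf--Ness theorem in the following form
\cite{heinzner,hl}. Suppose a smooth affine $G$-variety has a
$K$-invariant strictly plurisubharmonic exhaustion function $\varphi$.
Consider the set of points at which $\varphi$ is critical along the
$G$-orbit. Its points $z$ have closed orbits and stabilizers
$(K_z)_\C$, and its quotient by $K$ maps homeomorphically onto the
affine quotient.

Polar decomposition identifies $G^a\times E_\C$ with $T^*Y$. On each
copy of $G$ take the function $ge^{i\eta}\mapsto|\eta|^2$, which is
strictly plurisubharmonic \cite{al}. Its derivative under conjugation
by $e^{i\tau\xi}$ is $2\langle\mathrm{Ad}_g\eta-\eta,\xi\rangle$. On
$E_\C$ take the squared norm, whose derivative at $e+i\eta$ is a fixed
nonzero multiple of $\langle\eta,\xi e\rangle$. After rescaling the
fibers of $T^*E$, the critical set of the sum is $Z$.
\end{proof}

\begin{prop}\label{prop:fourier}
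The suspension spectra of $Z^+$ and $(I\times V)^+$ are equivalent as
genuine $K$-spectra.
\end{prop}

\begin{proof}
Consider the closed set
\[
D=\{(y,\eta,\xi)\in T^*Y\times\kk\mid\langle\eta,\xi_Y(y)\rangle\ge0\}.
\]
It contains $Z\times\kk$ as a closed subset. On the complement
$\mu(y,\eta)\ne0$, and $\xi$ ranges over a closed half-space. By
orthogonal projection to its boundary, this complement is
$K$-homeomorphic to $B\times[0,\infty)$ for some $K$-space $B$. Its
one-point compactification is therefore $K$-contractible, and
$(Z\times\kk)^+\to D^+$ is a stable equivalence.The set $D$ also contains the closed subset where $\xi_Y(y)=0$, which
is $I\times\kk\times V$. On its complement $\eta$ ranges over a closed
half-space, and the same argument applies. Thus $Z^+\wedge S^\kk$ and
$(I\times V)^+\wedge S^\kk$ are stably equivalent. The representation
sphere $S^\kk$ is invertible and can be cancelled.
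\end{proof}

By Lemma~\ref{lem:stable}, the two groups in Theorem~\ref{thm:split}
are therefore the two versions of $h^*(I\times V)$.

\section{Proof of the splitting formula}\label{sec:split}

Let $I_m$ be the set of $(y,\xi)\in I$ with $\rank K_y=m$. The union
$I_{\le m}$ is open in $I$, and $I_m$ is closed in $I_{\le m}$. For a
subtorus $S$, put
\[
I_S=K\times_L(Y_S\times\ls).
\]
The finite group $W_S$ acts freely on $I_S$ and commutes with $K$. If
$y\in Y_S$, then the maximal torus $S$ of $L_y$ is central, so $S$ is
the identity component of $L_y$. Conversely, this condition implies
$y\in Y_S$, because every torus containing $S$ lies in $L$.

\begin{lem}\label{lem:strata}
The action maps $I_S\to I_m$, for $\dim S=m$, induce an isomorphism
\[
h^*(I_m\times V)\to\bigoplus_{\dim S=m}h^*(I_S\times V)^{W_S},
\]
where the sum is over conjugacy classes.
\end{lem}

\begin{proof}
The space $\coprod_S I_S/W_S$ consists of triples $(y,\xi,S')$, where
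$(y,\xi)\in I_m$ and $S'$ is a maximal torus of $K_y$ whose Lie algebra
contains $\xi$. It is closed in $I_m\times\coprod_SK/N_K(S)$, so it is
proper over $I_m$. Its fiber over $(y,\xi)$ is $\T(K_y\cap K_\xi)$.
Take the product with $V$ and apply Corollary~\ref{cor:tori}. Passing
to the finite cover $I_S$ does not change the ranks of stabilizers, and
the quotient by $W_S$ has the invariants as its cohomology.
\end{proof}

\begin{lem}\label{lem:onto}
The restriction $h^*(I_{\le m}\times V)\to h^*(I_m\times V)$ is
surjective.
\end{lem}

\begin{proof}
Fix $S$ of dimension $m$. Call $\xi\in\ls$ generic if no nonzero weight
of $S$ on $\kk\oplus E$ vanishes on it. Then $K_\xi=L$, and the zero
set of $\xi_Y$ is $Y^S$. In particular $W_S$ acts freely on the generic
elements. Choose an open ball $B\subset\ls$ of generic elements whose
$W_S$-translates are disjoint, and put $O=K\times_L(Y_S\times B)$.

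We claim that $O\to I$ is an open embedding. The stabilizer of a point
of $Y_S\times B$ has identity component $S$. An element of $K$ that
carries one such point to another therefore normalizes $S$, and by the
choice of $B$ it lies in $L$. So the map is injective.

For openness, let $(y,\xi)\in Y_S\times B$. The Lie algebra
$\mathfrak l$ of $L$ is a slice for the adjoint action at $\xi$, so it
suffices to consider nearby points $(y',\xi')\in I$ with
$\xi'\in\mathfrak l$. The group $L_{y'}$ is conjugate in $L$ to a
subgroup of $L_y$. Since $S$ is central in $L$, we get
$\xi'\in\mathfrak l_{y'}\subset\ls$. Hence $\xi'\in B$. It follows that
$y'\in Y^S$ and $\mathfrak l_{y'}=\ls$, that is, $y'\in Y_S$. This
proves the claim.

The open set $O$ lies in $I_m$. So every class in $h^*(I_m\times V)$
obtained from $O\times V$ by extension by zero also extends to
$I_{\le m}\times V$. The preimage of $O$ in $\coprod_{S'} I_{S'}$ is
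the disjoint union of the $W_S$-translates of $O\subset I_S$. Therefore
the composite
\[
h^*(O\times V)\to h^*(I_m\times V)\to h^*(I_S\times V)
\]
is extension by zero followed by the sum over $W_S$, and the components
for the other conjugacy classes vanish. This extension by zero is an
isomorphism, because $H^*_c(B)\cong H^*_c(\ls)$. By
Lemma~\ref{lem:strata}, the whole summand indexed by $S$ is in the
image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:onto}, the long exact sequences of the filtration
$I_{\le m}\times V$ are short exact. So Lemma~\ref{lem:strata} gives
\[
h^*(I\times V)\cong\bigoplus_Sh^*(I_S\times V)^{W_S}.
\]
Let $A=V^\st_S/S$ or $A=V/S$, according to the choice of $h^*$. The
connected group $\Gamma=L/S$ acts on $Y_S$ with finite stabilizers, so
\[
h^*(I_S\times V)\cong H^*_c(\ls)\otimes H^*_{\Gamma,c}(Y_S\times A).
\]
By Lemma~\ref{lem:linear}, $H^*_c(A)$ lies in degrees of a single
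parity. Since $H^*(B\Gamma)$ is even, the restriction
$H^*_{\Gamma,c}(A)\to H^*_c(A)$ is surjective. Hence the Leray spectral
sequence
\[
H^*_c(Y_S/L)\otimes H^*_c(A)\Longrightarrow H^*_{\Gamma,c}(Y_S\times A)
\]
degenerates. It is $W_S$-equivariant, and the theorem follows on taking
invariants.
\end{proof}

\section{Intersection cohomology and the real locus}\label{sec:ih}

Normalize the intersection complex $\IC$ of $X$ so that it is $\Q$, in
degree $0$, on the orbifold $X^\st$. It is constructible for Luna's
stratification by conjugacy classes of stabilizers \cite{luna}. Let
$i:Y/K\to X$ be the zero section of $Z/K$, and let $j:Y^\st/K\to Y/K$
be the inclusion. Restriction defines a map
\begin{equation}\label{eq:sheaf}
i^*\IC\to Rj_*\Q.
\end{equation}

Scaling the covector $\eta$ by positive numbers contracts $Z/K$ onto
$Y/K$. It does not change stabilizers, so $\IC$ is locally constant
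along its orbits. As for any conic sheaf \cite[3.7]{ks},
\begin{equation}\label{eq:conic}
IH^*(X)\cong H^*(Y/K,i^*\IC).
\end{equation}
Theorem~\ref{thm:ih} is therefore a consequence of the following
statement.

\begin{prop}
If $Y^\st\ne\emptyset$, then \eqref{eq:sheaf} is an isomorphism.
\end{prop}

\begin{proof}
Divide $K$ by the kernel of the action, so that stable points are those
with finite stabilizer. They are dense in the connected manifold $Y$.
Luna's \'etale slice at a point of $Y$ can be taken over $\R$. It
reduces us to the stalk at the origin in the following case: $Y=N$ is
an orthogonal representation of a compact Lie group $H$, possibly
disconnected, with $N^\st\ne\emptyset$, and $X=N_\C\git H_\C$.

We induct on $\dim N$. The statement is clear if $H$ is finite, and it
is unaffected by trivial summands of $N$. So assume that $H$ is
infinite. Then $0\notin N^\st$, $\dim N\ge2$, and
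$e=\dim_\C X=\dim N-\dim H$ is positive. The slice at a nonzero vector
has a trivial summand. By induction, \eqref{eq:sheaf} is an isomorphism
away from the origin. Since $X$ and $N/H$ are cones, it remains to show
that
\begin{equation}\label{eq:cone}
IH^m(X)\to H^m(N^\st/H)
\end{equation}
is an isomorphism for all $m$.

The complexified quadratic form is a homogeneous function $q:X\to\C$.
Its Milnor fiber $\Phi=q^{-1}(1)$ is, by the Kempf--Ness theorem,
\[
\{y+i\eta\mid |y|^2-|\eta|^2=1,\ \eta\perp y,\
\eta\perp\mathfrak h y\}/H.
\]
Scaling $\eta$, while keeping $y/|y|$ fixed, contracts $\Phi$ onto
$\Sigma/H$, where $\Sigma\subset N$ is the unit sphere. The argument
for \eqref{eq:conic} and the inductive hypothesis give
\[
H^*(\Phi,\IC)\cong H^*(\Sigma^\st/H)\cong H^*(N^\st/H).
\]

Next, $q$ has no stratified critical point other than the origin.
Indeed, a point $x\ne0$ is represented by a vector $z\neq0$ with
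stabilizer $(H_z)_\C$. A neighborhood of $z$ in $(N^{H_z})_\C$ maps
into the stratum of $x$, and $q$ is nondegenerate on this subspace. So
the vanishing cycles of $\IC$ are supported at the origin. Vanishing
cycles preserve perversity \cite[10.3]{ks}, and hence
$H^m(X,\Phi;\IC)=0$ for $m\ne e$. It follows that \eqref{eq:cone} is
bijective for $m<e-1$ and injective for $m=e-1$.

For $m\ge e$ both sides of \eqref{eq:cone} vanish: the source by the
support condition on $\IC$, and the target because $\Sigma^\st/H$ is an
orbifold of dimension $e-1$. In degree $e-1$ the target vanishes unless
this orbifold has a compact component. As $\Sigma$ is connected, that
forces $\Sigma^\st=\Sigma$. In this case $X^\st=X\setminus\{0\}$, so
$IH^{e-1}(X)=H^{e-1}(X^\st)$. The map
\[
H^{e-1}(BH)\to H^{e-1}_H(\Sigma)=H^{e-1}(\Sigma/H)
\]
is surjective because $e-1<\dim\Sigma$, and it factors through
$H^{e-1}(X^\st)$. So \eqref{eq:cone} is surjective in degree $e-1$ as
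well.
\end{proof}

The last assertion of Theorem~\ref{thm:ih} is Poincar\'e duality on
$U_n$.

\section{Computation of the Betti numbers}\label{sec:betti}

We recall the theorem of Atiyah and Bredon \cite{atiyah,bredon,afp}.
Suppose a torus $T$ acts on $A$, and $H^*_{T,c}(A)$ is free over
$H^*(BT)$. Then the sequence
\begin{equation}\label{eq:ab}
0\to H^*_{T,c}(A)\to H^*_{T,c}(A^{(0)})\to H^{*+1}_{T,c}(A^{(1)})\to
H^{*+2}_{T,c}(A^{(2)})\to\cdots
\end{equation}
is exact. The space $A^{(j)}$ is the disjoint union of the sets
$A^{(\ls)}=\{x\mid\lt_x=\ls\}$ over the subspaces $\ls\subset\lt$ of
codimension $j$. Moreover,
\[
H^*_{T,c}(A^{(\ls)})\cong H^*_c(A^{(\ls)}/T)\otimes\Sym(\ls^*),
\]
with $\ls^*$ in degree $2$.

Now let $T\subset K$ be a maximal torus with Weyl group $W$. Let
$\Lambda$ be the lattice of intersections of kernels of weights of
$\kk\oplus E$, ordered by inclusion. Its largest element is $\lt$, and
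its smallest element $\mathfrak c$ has dimension $c$. For
$\ls\in\Lambda$, with associated subtorus $S$, the fixed set
$Y^\ls=L^a\times E^\ls$ satisfies the hypothesis of \eqref{eq:ab}. This
follows from the Thom isomorphism and from Borel's criterion, since
$\dim H^*(L)=\dim H^*(T)$.

Apply Corollary~\ref{cor:tori} to the $L$-map
$Y^\ls\times\T(L)\to Y^\ls$, with $\dim S$ in place of $c$. If $W(L)$
is the Weyl group of $L$, this gives
\begin{equation}\label{eq:abel}
H^*_c(Y_S/L)\cong H^*_c(Y^{(\ls)}/T)^{W(L)}.
\end{equation}

For $w\in W$, represented in the normalizer of $T$, put
$p_w(A)=\sum_it^i\,\mathrm{tr}(w\mid H^i_c(A))$. Let $\mu_w$ be the
M\"obius function of the poset $\Lambda^w$ of $w$-stable elements.

\begin{cor}\label{cor:weyl}
The series $\sum_it^i\dim H^i_c(X^\st)$ is equal to
\[
\frac1{|W|}\sum_{w\in W}\ \sum_{\ls\in\Lambda^w}
\det(w\mid\ls)\,t^{\dim\ls}\,p_w(Y^{(\ls)}/T)\,p_w(V^\st_S/S),
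\]
where, with $\mathfrak u$ ranging over $\Lambda^w$,
\begin{align*}
p_w(Y^{(\ls)}/T)&=\frac{(-t)^{\dim\lt/\ls}}{\det(1-t^2w\mid\lt/\ls)}
\sum_{\mathfrak u\supset\ls}\mu_w(\ls,\mathfrak u)\,p_w(Y^{\mathfrak u}),\\
p_w(V^\st_S/S)&=\frac{(-t)^{\dim\ls/\mathfrak c}}
{\det(1-t^2w\mid\ls/\mathfrak c)}
\sum_{\mathfrak u\subset\ls}\mu_w(\mathfrak c,\mathfrak u)\,p_w(V^{\mathfrak u}).
\end{align*}
\end{cor}

\begin{proof}
The first expression is Theorem~\ref{thm:split} combined with
\eqref{eq:abel}. Taking traces in \eqref{eq:ab} for $Y^\ls$ gives
\[
\frac{p_w(Y^\ls)}{\det(1-t^2w\mid\lt)}=
\sum_{\mathfrak u\supset\ls}(-t)^{-\dim\lt/\mathfrak u}\,
\frac{p_w(Y^{(\mathfrak u)}/T)}{\det(1-t^2w\mid\mathfrak u)},
\]
and M\"obius inversion gives the second formula. The third is obtained
in the same way from the action of $S$ on $V$ and its fixed subspaces.
\end{proof}

The remaining terms are classical. For a real representation $N$ we
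have $p_w(N)=\det(w\mid N)\,t^{\dim N}$. For a Levi subgroup we have
$p_w(L)=\prod_i(1+\epsilon_it^{2d_i-1})$, where the $d_i$ are the
degrees of the basic invariants of $W(L)$ on $\lt$ and the $\epsilon_i$
are the eigenvalues of $w$ on them.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Here $K=\U(n)$, $V=\mathfrak u(n)^{k-1}$, and $\Lambda$ is the lattice
of partitions of $\{1,\dots,n\}$. We give a class of rank $n$ and
degree $i$ the weight $x^n(-y)^i$. Passing to the free graded
commutative algebra then corresponds to $\Exp$. Exactness of
\eqref{eq:ab} says that the series of $H^*_{T,c}(A)$ is the sum over
$j$ of $y^{-j}$ times the series of $H^*_{T,c}(A^{(j)})$.

Take $W$-invariants in \eqref{eq:ab} for $A=Y$. The first term gives
the coefficient of $x^n$ in $F$. By \eqref{eq:abel}, the partitions
with block sizes $n_1,\dots,n_r$ contribute the invariants of
$\bigotimes_i(H^*_c(U_{n_i})\otimes H^*(B\U(1)))$ under permutations of
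equal blocks. They do so in position $j=\sum_i(n_i-1)$. Hence
\[
F=\Exp\Big(\sum_{n\geq1}\frac{y^{1-n}[U_n]\,x^n}{1-y^2}\Big),
\]
which is \eqref{eq:U}.

Now fix $L=\U(n_1)\times\cdots\times\U(n_r)$, with center $S$, and
apply \eqref{eq:ab} to the $S$-space $V$. Its strata are indexed by the
Levi subgroups $L'\supset L$. If $L'=\U(m_1)\times\cdots\times\U(m_s)$,
the stratum sits in position $r-s$. It is the product, over the factors
$\U(m_b)$, of the sets $V^\st_{S_b}$ formed for that factor and the
torus $S_b=S\cap\U(m_b)$. Tensor this exact sequence with
\[
H^*_c(Y_S/L)\otimes H^*_c(\ls)=
\bigotimes_i\big(H^*_c(U_{n_i})\otimes H^*_c(\R)\big),
\]
take $W_S$-invariants, multiply the series by $y^{r-n}$, and sum over
the conjugacy classes of $L$ and over $n$.

The first term is $H^*_{S,c}(V)=H^*_c(V)\otimes\Sym(\ls^*)$. The group
$W_S$ acts trivially on $H^*_c(V)$, because $K$ is connected. So by
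\eqref{eq:U} the first terms add up to $\Theta\Exp(-y\Log F)$; the
factor $-y$ comes from $H^*_c(\R)$. The other terms are indexed by
conjugacy classes of pairs $L\subset L'$, and they carry the factor
$y^{r-n}y^{s-r}=\prod_by^{1-m_b}$. Sum first over $L$, using
Theorem~\ref{thm:split} in each factor of $L'$. We obtain
\[
\Theta\Exp(-y\Log F)=
\Exp\Big(\sum_{m\geq1}\frac{y^{1-m}[M_m]\,x^m}{1-y^2}\Big),
\]
which is \eqref{eq:M}.

Finally, repeat the last computation with the exact sequence of
Lemma~\ref{lem:linear} in place of \eqref{eq:ab}. Here $\rho=r-1$,
since $k\ge2$. The strata contribute as before, without the factors
$(1-y^2)^{-1}$. By the second isomorphism of Theorem~\ref{thm:split},
the terms $H^*_c(V/S)$ add up to $y^{1-n}[X_n]x^n$ in rank $n$. This is
\eqref{eq:X}.
\end{proof}

\begin{exam}
Take the free group on two generators. The ordinary Poincar\'e
polynomials of $U_2$ and $M_2$ are $(1+t)^2$ and $(1+t)^2(1+t+t^3)$.
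The first is Poincar\'e dual to the computation in \cite{lawson}.

For $M_3$, the Levi subgroups $\U(3)$, $\U(2)\times\U(1)$ and $\U(1)^3$
contribute $(1+t)^2$ times
\[
1+2t^3,\qquad t^3(1+t)^2(1+t^2),\qquad t^4(1+t^2+2t^3+2t^4+2t^5)
\]
respectively. The first of these gives $IH^*(X_3)$. The Poincar\'e
polynomial of $M_3$ is therefore
\[
(1+t)^2\,(1+3t^3+3t^4+2t^5+3t^6+3t^7+2t^8+2t^9).
\]
The compactly supported Poincar\'e polynomial of $X_3$ is
\[
(t+t^2)^2\,(t^8+t^{10}+t^{11}+3t^{12}+3t^{13}+t^{16}).
\]
\end{exam}

\begin{exam}\label{ex:matrices}
In the additive case with $k=2$, the moduli space of irreducible pairs
of $3\times3$ matrices has Poincar\'e polynomial
\[
1+t^3+t^4+t^5.
\]
It has $q^{10}-q^8$ points over $\mathbb F_q$ \cite{reineke}. The
classes in degrees $4$ and $5$ cancel in this count.
\end{exam}

\end{document}
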